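\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\VN{{\rm VN}}
\def\Gh{{\widehat{G}}}

\begin{document}
\title[An elementary proof of the $L^p$-$L^q$ multiplier theorem]
{An elementary proof of the $L^p$-$L^q$ multiplier theorem on locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give an elementary proof of the H\"ormander type theorem of Akylzhanov and Ruzhansky on $L^p$-$L^q$ Fourier multipliers on locally compact unimodular groups, in the full range $1<p\leq 2\leq q<\infty$. The proof consists of one truncation, one scalar integral and the Cauchy--Schwarz inequality in $L^2(G)$. It uses no interpolation theorem, no Hausdorff--Young inequality and no noncommutative $L^p$ or Lorentz space theory. It gives the explicit constant $2\sqrt{(q-1)/(p-1)}$ and does not require the group to be separable. The spectral multiplier theorem follows as a corollary.
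\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to derive the $L^p$-$L^q$ multiplier theorem of Akylzhanov and Ruzhansky \cite{AR} directly from the definition of the canonical trace on the group von Neumann algebra. Apart from the basic properties of this trace, we need only the spectral theorem, the polar decomposition and elementary integration theory.

\subsection{H\"ormander's theorem on locally compact groups}

Let $1<p\leq2\leq q<\infty$ and $\frac1r=\frac1p-\frac1q$. H\"ormander \cite[Theorem 1.11]{Hor} proved that a Fourier multiplier on $\RR^n$ maps $L^p$ to $L^q$ as soon as its symbol lies in weak $L^r$. A version for compact Lie groups was obtained in \cite{ANR}. The main theorem of \cite{AR} (Theorem 5.1 in the journal, Theorem 7.1 in the longer preprint version) extends both results to all locally compact separable unimodular groups. There the rearrangement of the symbol is replaced by the generalised singular numbers $\mu_t(A)$ of the operator, whose definition is recalled in Section~\ref{SEC:prelim}. We prove that theorem in the following form.

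\begin{thm}\label{THM:main}
Let $G$ be a locally compact unimodular group, let $A$ be a left Fourier multiplier on $G$, and let $1<p\leq 2\leq q<\infty$. Then
\begin{equation}\label{EQ:main}
\|A\|_{L^p(G)\to L^q(G)}
\leq 2\sqrt{\frac{q-1}{p-1}}\;
\sup_{s>0}\, s\,\bigl|\{t>0\colon \mu_t(A)\geq s\}\bigr|^{\frac1p-\frac1q}.
\end{equation}
If $p<q$, the supremum equals $\|A\|_{L^{r,\infty}(\VN_R(G))}$, where $\frac1r=\frac1p-\frac1q$. If $p=q=2$, then $\|A\|_{L^2(G)\to L^2(G)}=\sup_{t>0}\mu_t(A)$.
\end{thm}

Here $|\cdot|$ is the Lebesgue measure. As in \cite{AR}, we put $0^0=0$, and $a^0=1$ for $0<a\leq\infty$. The operator $A$ may be unbounded on $L^2(G)$; its action on $L^p(G)$ is made precise in Section~\ref{SEC:FM}.

The proof in \cite{AR} follows H\"ormander's. A Paley inequality is obtained from the Marcinkiewicz theorem. It is interpolated with Kunze's Hausdorff--Young inequality \cite{Kunze}, and the result is combined with a product inequality for singular numbers. Zhang \cite{Zhang} found a shorter route, valid for locally compact quantum groups whose left Haar weight and its dual are tracial. Ruzhansky and Tulenov \cite{RT} carried this route over to semifinite von Neumann algebras with a Fourier structure, and used it to repair a gap that they report in the proof of the Paley inequality in \cite{AR}.

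The proofs in \cite{Zhang,RT} are the simplest that we know of. They consist of the chain
\begin{equation}\label{EQ:chain}
\|Af\|_{L^q}\lesssim\|A\widehat f\|_{L^{q',q}}
\lesssim\|A\|_{L^{r,\infty}}\|\widehat f\|_{L^{p',q}}
\lesssim\|A\|_{L^{r,\infty}}\|f\|_{L^p},
\end{equation}
in which the Lorentz norms are noncommutative. The chain is short because the work is done by the results behind it. Its two ends are Lorentz space refinements of the Hausdorff--Young inequality, which rest on real interpolation of noncommutative $L^p$-spaces. Its middle is a noncommutative H\"older inequality in Lorentz spaces.

\subsection{The method}

We use none of the three steps of \eqref{EQ:chain}, and we never take the Fourier transform of $f$. Let $\tau$ be the canonical trace. Cutting $f$ at height $t$ shows in two lines that every left-invariant orthogonal projection $E$ satisfies
\begin{equation}\label{EQ:key-intro}
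\|Ef\|_{2}^2\leq 2\int_G|f|\min(|f|,t)\,dx
\qquad\text{if }\ \|f\|_p=1,\quad \tau(E)\leq t^p.
\end{equation}
Integrating in $t$ shows that $|A|^\alpha$ maps $L^p(G)$ to $L^2(G)$ for $\alpha=r(\frac1p-\frac12)$. For the same reason $|A^*|^{1-\alpha}$ maps $L^{q'}(G)$ to $L^2(G)$. The theorem then follows from
\begin{equation}\label{EQ:mixed}
|(Af,g)|\leq\bigl\||A|^{\alpha}f\bigr\|_2\,\bigl\||A^*|^{1-\alpha}g\bigr\|_2 .
\end{equation}
The complete argument is Section~\ref{SEC:Paley} together with the proof that opens Section~\ref{SEC:Horm}.

Several of these ideas are classical. Cutting a function at a variable height is the device of Marcinkiewicz \cite{Zyg}, and \eqref{EQ:mixed} is the mixed Schwarz inequality of Heinz and Kato \cite{Kato}. The earlier work closest in spirit is that of Rumin \cite{Rum1,Rum2}, who builds on the proof of the Sobolev inequality by Chemin and Xu \cite{CX}. Rumin derives $L^2$-$L^q$ Sobolev inequalities from the $L^1$-$L^\infty$ norms of spectral projections, and identifies these norms with traces on groups. Up to its constant, our Proposition~\ref{PROP:Paley} is dual to the polynomial case of \cite[Theorem 1.1]{Rum1}, so it is not a new inequality. Rumin first estimates the $L^1$-$L^\infty$ norm of a spectrally truncated inverse by a Stieltjes integral, and then compares level sets of the output. Inequality \eqref{EQ:key-intro} concerns a single projection and makes both steps unnecessary. Our contribution is this shortcut, together with the observation that, by \eqref{EQ:mixed}, it yields the whole multiplier theorem.

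\subsection{Spectral multipliers and other results}

In Section~\ref{SEC:spectral} we deduce the spectral multiplier theorem of \cite{AR}. In Section~\ref{SEC:Horm} we also show that the constant in \eqref{EQ:main} is best possible up to an absolute factor when $p=2$, $q=2$ or $q=p'$. The Lizorkin type statements in the preprint version of \cite{AR} are a separate matter and are not considered here.

\section{Notation and preliminaries}\label{SEC:prelim}

Throughout, $G$ is a locally compact unimodular group with Haar measure $dx$. We write $\|\cdot\|_p$ for the norm of $L^p=L^p(G)$, $(\cdot,\cdot)$ for the inner product of $L^2$, and $p'$ for the exponent conjugate to $p$. The spectral projection of a self-adjoint operator $B$ on a Borel set $\Omega$ is denoted by $E_\Omega(B)$, and $B^0=I$.

\subsection{The trace}

The right group von Neumann algebra $\VN_R(G)$ consists of the bounded operators on $L^2$ that commute with left translations. It carries a canonical faithful trace $\tau$, defined as follows (see \cite{Segal} or \cite[Section 7.2]{Ped}). If $T\in\VN_R(G)$ has the form $Tf=f*k$ with $k\in L^2$, then $\tau(T^*T)=\|k\|_2^2$; otherwise $\tau(T^*T)=\infty$. Unimodularity gives $\tau(T^*T)=\tau(TT^*)$.

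In particular, an orthogonal projection $E\in\VN_R(G)$ of finite trace acts by
\[
Ef(x)=\int_G f(y)k(y^{-1}x)\,dy,\qquad \|k\|_2^2=\tau(E).
\]
Minkowski's integral inequality therefore gives the Nikolskii type bound
\begin{equation}\label{EQ:Nik}
\|Ef\|_2^2\leq\tau(E)\,\|f\|_1^2,\qquad f\in L^1\cap L^2.
\end{equation}

\subsection{Fourier multipliers on locally compact groups}\label{SEC:FM}

By a \emph{left Fourier multiplier} we mean a closed densely defined operator $A$ on $L^2$ that is affiliated with $\VN_R(G)$, that is, commutes with left translations. In \cite{AR} it is also assumed to be $\tau$-measurable; we shall not need this.

Let $A=U|A|$ be the polar decomposition. The partial isometry $U$ and the spectral projections of $|A|$ belong to $\VN_R(G)$ \cite[Lemma 4.4.1]{MvN}. Moreover $|A^*|=U|A|U^*$, so that
\begin{equation}\label{EQ:polar}
U|A|^\beta=|A^*|^\beta U\ \ \text{on }D(|A|^\beta),\qquad
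E_{(s,\infty)}(|A^*|)=UE_{(s,\infty)}(|A|)U^*
\end{equation}
for $\beta\geq0$ and $s>0$. Following \cite{FK}, put
\[
d_s(A)=\tau\bigl(E_{(s,\infty)}(|A|)\bigr),\qquad
\mu_t(A)=\inf\{s\geq0\colon d_s(A)\leq t\}.
\]
The second identity in \eqref{EQ:polar} and the trace property give
\begin{equation}\label{EQ:adjoint}
d_s(A^*)=d_s(A).
\end{equation}

Singular numbers serve only to state the theorem. Indeed, for $0<r<\infty$,
\begin{equation}\label{EQ:weak}
\sup_{s>0}s\,d_s(A)^{\frac1r}
=\sup_{t>0}t^{\frac1r}\mu_t(A)
=\sup_{s>0}s\,\bigl|\{t>0\colon\mu_t(A)\geq s\}\bigr|^{\frac1r},
\end{equation}
and this number is by definition $\|A\|_{L^{r,\infty}(\VN_R(G))}$. To check \eqref{EQ:weak}, call the first supremum $M$. Since $t<d_s(A)$ implies $\mu_t(A)\geq s$, the other two are at least $M$. Since $d_s(A)\leq (M/s)^r$, we have $\mu_t(A)\leq Mt^{-1/r}$, so they are at most $M$.

An unbounded $A$ need not be defined on a given test function, so we specify the meaning of \eqref{EQ:main}. Put
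\[
Q_N=E_{[0,N]}(|A|),\qquad A_N=AQ_N.
\]
The operators $A_N$ are bounded on $L^2$, and $A_Nf\to Af$ in $L^2$ for $f\in D(A)$. When the right-hand side of \eqref{EQ:main} is finite, we shall prove that $A_Nf$ converges in $L^q$ for \emph{every} $f\in L^p\cap L^2$, and that the limit obeys the stated bound. By density, this defines a bounded operator from $L^p$ to $L^q$ that agrees with $A$ on $D(A)\cap L^p$. See also Remark~\ref{REM:def}.

\section{A Paley type inequality}\label{SEC:Paley}

We begin with the estimate for one projection.

\begin{lem}\label{LEM:key}
Let $1<p\leq2$ and $t>0$, and let $E\in\VN_R(G)$ be an orthogonal projection with $\tau(E)\leq t^p$. If $f\in L^p\cap L^2$ and $\|f\|_p=1$, then
\[
\|Ef\|_2^2\leq2\int_G|f|\min(|f|,t)\,dx.
\]
\end{lem}

\begin{proof}
Let $f_1=f\,1_{\{|f|>t\}}$ and $f_0=f-f_1$. Then $t^{p-1}\|f_1\|_1\leq\|f\|_p^p=1$. Applying $\|Ef_0\|_2\leq\|f_0\|_2$ to the first piece and \eqref{EQ:Nik} to the second, we get
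\[
\tfrac12\|Ef\|_2^2
\leq\|f_0\|_2^2+t^p\|f_1\|_1^2
\leq\|f_0\|_2^2+t\|f_1\|_1
=\int_G|f|\min(|f|,t)\,dx.\qedhere
\]
\end{proof}

The right-hand side is the integral of a function of $|f|$, so it can be integrated in $t$ exactly.

\begin{prop}\label{PROP:Paley}
Let $1<p\leq2$, and let $B$ be a positive self-adjoint left Fourier multiplier with $d_s(B)\leq 1/s$ for all $s>0$. Then every $f\in L^p\cap L^2$ lies in the domain of $B^{\frac1p-\frac12}$, and
\[
\bigl\|B^{\frac1p-\frac12}f\bigr\|_2^2\leq\frac{2}{p-1}\,\|f\|_p^2.
\]
\end{prop}

\begin{proof}
The case $p=2$ is trivial. Let $p<2$ and $\|f\|_p=1$. For $\lambda,a\geq0$ we have
\begin{align}
(2-p)\int_0^\infty 1_{\{\lambda>t^{-p}\}}\,t^{p-3}\,dt&=\lambda^{\frac2p-1},\label{EQ:scalar1}\\
(2-p)\int_0^\infty a\min(a,t)\,t^{p-3}\,dt&=\frac{2-p}{p-1}\,a^p+a^p=\frac{a^p}{p-1}.\label{EQ:scalar2}
\end{align}
The projection $P_t=E_{(t^{-p},\infty)}(B)$ has trace at most $t^p$. Integrate \eqref{EQ:scalar1} against the spectral measure of $B$ at $f$, and then use Lemma~\ref{LEM:key}, Tonelli's theorem on the $\sigma$-finite set $\{f\neq0\}$, and \eqref{EQ:scalar2}:
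\begin{align*}
\int_{[0,\infty)}\lambda^{\frac2p-1}\,(E_{d\lambda}(B)f,f)
&=(2-p)\int_0^\infty\|P_tf\|_2^2\,t^{p-3}\,dt\\
&\leq\frac2{p-1}\int_G|f|^p\,dx=\frac2{p-1}.
\end{align*}
By the spectral theorem, this is the assertion.
\end{proof}

\section{H\"ormander's multiplier theorem on locally compact groups}\label{SEC:Horm}

\begin{proof}[Proof of Theorem \ref{THM:main}]
Let first $p<q$. By \eqref{EQ:weak}, the supremum in \eqref{EQ:main} is $M=\sup_{s>0}s\,d_s(A)^{1/r}$. We may assume that $M$ is finite. If $M=0$, then $A=0$ because $\tau$ is faithful. So by homogeneity we may take $M=1$, and \eqref{EQ:adjoint} gives
\[
d_s(|A^*|^r)=d_s(|A|^r)=d_{s^{1/r}}(A)\leq 1/s,\qquad s>0.
\]
Put $\alpha=r(\frac1p-\frac12)$ and $\beta=r(\frac1{q'}-\frac12)$. Then $\alpha,\beta\geq0$ and $\alpha+\beta=1$. Apply Proposition~\ref{PROP:Paley} to $|A|^r$ with exponent $p$, and to $|A^*|^r$ with exponent $q'$. For $f\in L^p\cap L^2$ and $g\in L^{q'}\cap L^2$ we obtain
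\begin{equation}\label{EQ:halves}
\bigl\||A|^\alpha f\bigr\|_2\leq\sqrt{\tfrac2{p-1}}\,\|f\|_p,\qquad
\bigl\||A^*|^\beta g\bigr\|_2\leq\sqrt{2(q-1)}\,\|g\|_{q'}.
\end{equation}
Write $h=|A|^\alpha f$. By \eqref{EQ:polar},
\begin{equation}\label{EQ:factor}
(A_Nf,g)=(U|A|^\beta Q_Nh,g)=(UQ_Nh,|A^*|^\beta g).
\end{equation}
The Cauchy--Schwarz inequality, \eqref{EQ:halves} and the converse of H\"older's inequality now give
\[
\|A_Nf\|_q\leq\sqrt{2(q-1)}\,\|Q_Nh\|_2\leq2\sqrt{\frac{q-1}{p-1}}\,\|f\|_p.
\]
In the same way \eqref{EQ:factor} gives $\|A_Nf-A_Kf\|_q\leq\sqrt{2(q-1)}\,\|Q_Nh-Q_Kh\|_2$. Since $Q_Nh\to h$ in $L^2$, the functions $A_Nf$ converge in $L^q$, and \eqref{EQ:main} follows.

Let now $p=q=2$, and write $\|A\|\in[0,\infty]$ for the norm on $L^2$. By faithfulness, $d_s(A)>0$ exactly when $s<\|A\|$. Hence $\mu_t(A)\leq\|A\|$ for all $t$, while for $s<\|A\|$ we have $\mu_t(A)\geq s$ on the nonempty interval $0<t<d_s(A)$. Thus $\sup_t\mu_t(A)$ and the supremum in \eqref{EQ:main} both equal $\|A\|$.
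\end{proof}

Nothing in the rest of the paper is needed for this proof.

\begin{rem}\label{REM:def}
For $f\in L^1\cap L^2$ one may instead define $Af$ as the inverse Fourier transform of $AR_f$, where $R_f$ is right convolution by $f$. For $p<q$ and $M=1$ this gives the same function. Indeed, $A_NR_f=R_{A_Nf}$, and since $r>1$,
\[
\tau(|A-A_N|)=Nd_N(A)+\int_N^\infty d_s(A)\,ds\leq\frac r{r-1}N^{1-r}.
\]
So $(A-A_N)R_f$ tends to zero in trace norm, and its inverse Fourier transform tends to zero uniformly.
\end{rem}

\subsection{The cases of $\RR^n$ and of compact Lie groups}

On $\RR^n$, with the dual Haar measure suitably normalised, a multiplier with symbol $\sigma_A$ has $d_s(A)=|\{\xi\colon|\sigma_A(\xi)|>s\}|$. By \eqref{EQ:weak}, Theorem~\ref{THM:main} is then H\"ormander's theorem. On a compact Lie group, the Peter--Weyl theorem shows that $d_s(A)$ counts the singular values of the matrices $\sigma_A(\pi)$, $\pi\in\Gh$, that exceed $s$, each with weight $\dim\pi$. Hence
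\[
d_s(A)\leq\sum_{\pi\in\Gh\colon\|\sigma_A(\pi)\|_{\rm op}>s}(\dim\pi)^2,
\]
which gives the theorem of \cite{ANR} for these groups.

\subsection{The size of the constant}

Let $G=\TT$ with normalised measure, let $q>2$ and $\frac1r=\frac12-\frac1q$. Let $A$ have symbol $k^{-1/r}$ for $k\geq1$ and $0$ for $k\leq0$, so that $d_s(A)\leq s^{-r}$. Take
\[
N=\lceil e^q\rceil,\qquad f(x)=\sum_{k=1}^Nk^{-1/2}e^{ikx},\qquad H=\|f\|_2^2=\sum_{k=1}^N\frac1k\geq q.
\]
On the set $|x|\leq1/N$, which has measure $1/(\pi N)$, we have $\operatorname{Re}Af(x)\geq H/2$. Since $(\pi N)^{1/q}\leq e\sqrt{2\pi}<7$, it follows that $\|A\|_{L^2\to L^q}\geq\sqrt q/14$. As $A$ is self-adjoint, also
\[
\|A\|_{L^{q'}\to L^2}\geq\sqrt q/14,\qquad \|A^2\|_{L^{q'}\to L^q}\geq q/196.
\]
The upper bounds given by \eqref{EQ:main} for these three norms are $2\sqrt{q-1}$, $2\sqrt{q-1}$ and $2(q-1)$. So when one exponent is $2$, or the two are conjugate, the constant can be improved at most by an absolute factor. We make no such claim for other exponents.

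\subsection{The case of non-invariant operators}

The group entered the proof only through \eqref{EQ:Nik} and \eqref{EQ:adjoint}. Let $X$ be any $\sigma$-finite measure space, and for an orthogonal projection $E$ on $L^2(X)$ put
\[
\nu(E)=\sup\{\|Ef\|_2^2\colon f\in L^1(X)\cap L^2(X),\ \|f\|_1\leq1\}.
\]
Let $1<p\leq2\leq q<\infty$ with $p<q$, and let $A$ be a closed densely defined operator on $L^2(X)$ such that
\[
\nu\bigl(E_{(s,\infty)}(|A|)\bigr)\leq(M/s)^r,\qquad
\nu\bigl(E_{(s,\infty)}(|A^*|)\bigr)\leq(M/s)^r,\qquad s>0.
\]
The same proof, with $\nu$ in place of $\tau$, gives $\|A\|_{L^p(X)\to L^q(X)}\leq2M\sqrt{(q-1)/(p-1)}$.

\section{Spectral multipliers on locally compact groups}\label{SEC:spectral}

We conclude with the spectral multiplier theorem, which is Theorem 1.1 in the preprint version of \cite{AR}. We use the convention $0\cdot\infty=0$.

\begin{cor}\label{COR:spectral}
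Let $\mathcal L$ be a left Fourier multiplier on a locally compact unimodular group $G$. Let $\varphi$ be continuous and non-increasing on $[0,\infty)$, with $\varphi(0)=1$ and $\varphi(u)\to0$ as $u\to\infty$. Then for $1<p\leq2\leq q<\infty$,
\[
\|\varphi(|\mathcal L|)\|_{L^p(G)\to L^q(G)}
\leq2\sqrt{\frac{q-1}{p-1}}\;
\sup_{u>0}\varphi(u)\bigl[\tau\bigl(E_{[0,u)}(|\mathcal L|)\bigr)\bigr]^{\frac1p-\frac1q}.
\]
\end{cor}

\begin{proof}
Put $A=\varphi(|\mathcal L|)$. For $s\geq1$ we have $d_s(A)=0$. For $0<s<1$, let $u>0$ be the smallest solution of $\varphi(u)=s$. Then $\{\varphi>s\}=[0,u)$, so
\[
s\,d_s(A)^{\frac1p-\frac1q}=\varphi(u)\bigl[\tau\bigl(E_{[0,u)}(|\mathcal L|)\bigr)\bigr]^{\frac1p-\frac1q}.
\]
If $p<q$, apply Theorem~\ref{THM:main} and \eqref{EQ:weak}. If $p=q=2$, the supremum of the left-hand side over $s$ is $\|A\|_{L^2\to L^2}$.
\end{proof}

\begin{rem}
The preprint version of \cite{AR} has the interval $(0,u)$ in place of $[0,u)$. The two statements coincide when $\mathcal L$ is injective. In general the kernel has to be counted, as the example $\mathcal L=0$ shows.
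\end{rem}

\begin{thebibliography}{99}

\bibitem{ANR} R.~Akylzhanov, E.~Nursultanov and M.~Ruzhansky, \emph{Hardy--Littlewood, Hausdorff--Young--Paley inequalities, and $L^p$-$L^q$ Fourier multipliers on compact homogeneous manifolds}, J. Math. Anal. Appl. \textbf{479} (2019), 1519--1548.

\bibitem{AR} R.~Akylzhanov and M.~Ruzhansky, \emph{$L^p$-$L^q$ multipliers on locally compact groups}, J. Funct. Anal. \textbf{278} (2020), 108324; preprint arXiv:1510.06321.

\bibitem{CX} J.-Y.~Chemin and C.-J.~Xu, \emph{Inclusions de Sobolev en calcul de Weyl--H\"ormander et champs de vecteurs sous-elliptiques}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{30} (1997), 719--751.

\bibitem{FK} T.~Fack and H.~Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. \textbf{123} (1986), 269--300.

\bibitem{Hor} L.~H\"ormander, \emph{Estimates for translation invariant operators in $L^p$ spaces}, Acta Math. \textbf{104} (1960), 93--140.

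\bibitem{Kato} T.~Kato, \emph{Notes on some inequalities for linear operators}, Math. Ann. \textbf{125} (1952), 208--212.

\bibitem{Kunze} R.~A.~Kunze, \emph{$L_p$ Fourier transforms on locally compact unimodular groups}, Trans. Amer. Math. Soc. \textbf{89} (1958), 519--540.

\bibitem{MvN} F.~J.~Murray and J.~von Neumann, \emph{On rings of operators}, Ann. of Math. (2) \textbf{37} (1936), 116--229.

\bibitem{Ped} G.~K.~Pedersen, \emph{$C^*$-algebras and their automorphism groups}, Academic Press, London, 1979.

\bibitem{Rum1} M.~Rumin, \emph{Around a Sobolev--Orlicz inequality for operators of given spectral density}, arXiv:0902.2690.

\bibitem{Rum2} M.~Rumin, \emph{Spectral density and Sobolev inequalities for pure and mixed states}, Geom. Funct. Anal. \textbf{20} (2010), 817--844.

\bibitem{RT} M.~Ruzhansky and K.~Tulenov, \emph{A note on $L^p$-$L^q$ boundedness of Fourier multipliers on noncommutative spaces}, arXiv:2408.08643.

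\bibitem{Segal} I.~E.~Segal, \emph{An extension of Plancherel's formula to separable unimodular groups}, Ann. of Math. (2) \textbf{52} (1950), 272--292.

\bibitem{Zhang} H.~Zhang, \emph{$L_p$-$L_q$ Fourier multipliers on locally compact quantum groups}, J. Fourier Anal. Appl. \textbf{29} (2023), 46; arXiv:2201.08346.

\bibitem{Zyg} A.~Zygmund, \emph{On a theorem of Marcinkiewicz concerning interpolation of operations}, J. Math. Pures Appl. (9) \textbf{35} (1956), 223--248.

\end{thebibliography}
\end{document}
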